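\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\U}{\mathrm U}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The unitary group is $4$-Bergman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the unitary group of an infinite-dimensional complex Hilbert space is the union of an increasing sequence of sets $W_n$, then it equals $W_n^4$ for some $n$. The best exponent previously known was $96$. Under the continuum hypothesis the exponent $3$ fails for $\ell^2$, so $4$ is the least exponent provable in ZFC. For the unitary group of any properly infinite von Neumann algebra we obtain the exponent $5$, and a universal sequence of two-letter words of logarithmic length.
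\end{abstract}

\maketitle

\section{Introduction}

A \emph{chain} in a group $G$ is a sequence of arbitrary subsets $W_1\subseteq W_2\subseteq\cdots$ with union $G$. The group is \emph{$k$-Bergman}, or has \emph{$k$-strong uncountable cofinality}, if every chain has a member with $W_n^k=G$. Here $W^k$ is the set of products of $k$ elements of $W$. The property passes to quotients and gets stronger as $k$ decreases. It implies that $G$ is not the union of an increasing sequence of proper subgroups, that all Cayley graphs of $G$ are bounded, and that all isometric actions of $G$ have bounded orbits.

\subsection*{Previous results}
Bergman \cite{B} discovered this phenomenon in infinite symmetric groups. Ricard and Rosendal \cite{RR} proved it for the unitary group $\U(\ell^2)$. Their exponent is recorded in \cite{D} as $200$. The best result known to us is due to Dowerk \cite[Theorem 1.2]{D}: the unitary group $\U(M)$ of every properly infinite von Neumann algebra $M$, and in particular $\U(\ell^2)$, is $96$-Bergman. Dowerk also treated $\mathrm{II}_1$ factors, where the exponent depends on the chain.

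A sequence of words $(R_n)$ in two letters is \emph{universal} for $G$ if for every sequence $(g_n)$ in $G$ there are $\alpha,\beta\in G$ with $g_n=R_n(\alpha,\beta)$ for all $n$. Galvin \cite{G} found such a sequence for infinite symmetric groups. Schneider \cite{S} recently turned Galvin's argument into a general criterion, which gives words of length linear in $n$. He obtained universal sequences, and the exponent $6144$, for unit groups of purely infinite, regular, right self-injective rings.

\subsection*{New results}
All Hilbert spaces are complex and all von Neumann algebras are nonzero.

\begin{main}\label{A}
For every infinite-dimensional Hilbert space $H$, the group $\U(H)$ is $4$-Bergman.
\end{main}

\begin{main}\label{B}
Let $G$ be a group with a central element of infinite order. Then $G$ is not $2$-Bergman. If $|G|\le\aleph_1$, then $G$ is not $3$-Bergman.
\end{main}

Thus, under the continuum hypothesis (CH), $\U(\ell^2)$ is $k$-Bergman if and only if $k\ge4$. In particular, if ZFC is consistent, it does not prove Theorem \ref{A} with a smaller exponent.

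\begin{main}\label{C}
Let $M$ be a properly infinite von Neumann algebra. There is a sequence $(b_n)$ in $\U(M)$ such that every sequence $(g_n)$ in $\U(M)$ can be written as
\[
g_n=(xb_nx^{-1})(yb_ny^{-1})^{-1}\qquad\text{for all }n,
\]
with $x,y\in\U(M)$ independent of $n$. Consequently $\U(M)$ is $5$-Bergman.
\end{main}

\begin{maincor}\label{D}
There are words $R_n$ in two letters, of length $O(\log(n+1))$, that form a universal sequence for $\U(M)$ for every properly infinite $M$. In particular, every countable subset of $\U(M)$ lies in a two-generator subgroup.
\end{maincor}

The words of a universal sequence are distinct, so logarithmic growth is the best possible.

\begin{maincor}\label{E}
For a von Neumann algebra $M$ with separable predual, the following are equivalent: $\U(M)$ is $k$-Bergman for some $k$; $\U(M)$ is $5$-Bergman; $M$ is properly infinite.
\end{maincor}

We do not know whether $\U(\ell^2)$ can be $3$-Bergman when CH fails, or whether the exponent $4$ works for all properly infinite algebras.

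\subsection*{Method and credits}
The proofs in \cite{RR,D} first capture the unitary group of a corner and then generate the whole group from it. We instead conjugate a whole sequence of unitaries at once. This idea comes from the theory of ample generics \cite{HHLS,KR}. Since $\U(\ell^2)$ has no comeagre conjugacy class, we replace generic tuples by tuples that generate a multiple of the regular representation of a free group.

The products $q(w)$ in Section 3 are those of Bo\.zejko's dilation theorem for free groups \cite{Bo}, although we do not use that theorem. Section 4 is a filtration argument of a kind standard in infinite combinatorics. Section 5 uses Klein's ping-pong argument. The reduction to two letters in Corollary \ref{D} imitates the Higman--Neumann--Neumann construction.

\subsection*{Tools}
We use the comparison theory of projections \cite[Chapter V]{T}. In particular, a projection that dominates a projection $e\sim1$ is itself equivalent to $1$. We also use three classical theorems.
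\begin{itemize}
\item[(F1)] (Godement; \cite[13.8.6]{Di}.) Let $\pi$ be a unitary representation of a discrete group $\Gamma$ with cyclic vector $x$. If $\gamma\mapsto\ip{\pi(\gamma)x}{x}$ lies in $\ell^2(\Gamma)$, then $\pi$ is equivalent to a subrepresentation of the left regular representation $\lambda_\Gamma$.
\item[(F2)] (Murray--von Neumann; \cite[Chapter 2]{JS}.) The separable normal modules over a $\mathrm{II}_1$ factor with separable predual are classified by an additive dimension in $[0,\infty]$. One module embeds in another exactly when its dimension is no larger.
\item[(F3)] (Kadison \cite{K}.) If $N$ is a von Neumann algebra on a separable Hilbert space, every self-adjoint element of $M_2(N)$ is unitarily conjugate in $M_2(N)$ to a diagonal matrix.
\end{itemize}

\section{Regular families}

Let $M$ be properly infinite, let $J$ be a nonempty countable set, and let $F_J$ be the free group on $(s_j)_{j\in J}$. A family $(u_j)_{j\in J}$ in $\U(M)$ defines a homomorphism $w\mapsto u_w$ on $F_J$. Call the family \emph{regular} if there is a projection $e\sim1$ in $M$ such that the projections $u_weu_w^*$, $w\in F_J$, are mutually orthogonal with sum $1$.

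\begin{lemma}\label{reg}
\textup{(a)} Regular families indexed by $J$ exist.

\textup{(b)} If $(u_j)$ and $(u'_j)$ are regular, there is $x\in\U(M)$ with $u'_j=xu_jx^{-1}$ for all $j$.

\textup{(c)} If $(u_j)$ is regular and $(w_n)$ is a free basis of a subgroup $\Lambda\le F_J$, then $(u_{w_n})$ is regular.
\end{lemma}

\begin{proof}
(a) Choose isometries $r_w\in M$, $w\in F_J$, with $\sum_wr_wr_w^*=1$. Put $u_j=\sum_wr_{s_jw}r_w^*$ and $e=r_1r_1^*$.

(b) Let $e,e'$ witness regularity, and choose $v\in M$ with $v^*v=e$ and $vv^*=e'$. Take $x=\sum_wu'_wvu_w^*$.

(c) Use the projection $\sum_tu_teu_t^*$, where $t$ runs over representatives of the cosets $\Lambda t$.
\end{proof}

\section{The exponent four}

The main step is the following proposition. Its point is that the $d_i$ are fixed before the $n_i$ are chosen.

\begin{prop}\label{key}
Let $H$ be infinite-dimensional and let $(g_n)$ be a sequence in $\U(H)$. There are an infinite set $I\subseteq\N$ and unitaries $d_1,d_2,\dots$ such that $(g_{n_i}d_i)_{i\ge1}$ is regular in $B(H)$ for every sequence $n_1<n_2<\cdots$ in $I$.
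\end{prop}

\begin{proof}[Proof of Theorem \ref{A} from Proposition \ref{key}]
Suppose that $(W_n)$ is a chain and that $g_n\in\U(H)\setminus W_n^4$ for every $n$. Take $I$ and $(d_i)$ from the proposition, and fix a regular sequence $(b_i)$. Choose $n_1<n_2<\cdots$ in $I$ with $b_i,d_i^{-1}\in W_{n_i}$. By Lemma \ref{reg}(b), there is a single unitary $a$ such that
\[
g_{n_i}=a\,b_i\,a^{-1}\,d_i^{-1}\qquad\text{for all }i.
\]
For large $i$ we have $a,a^{-1}\in W_{n_i}$. Then $g_{n_i}\in W_{n_i}^4$, a contradiction.
\end{proof}

In the rest of this section, $F$ is the free group on $s_0,s_1,s_2,\dots$, and $\Lambda$ is the subgroup generated by $s_1,s_2,\dots$.

\subsection{The nonseparable case}
Suppose that $\kappa=\dim H$ is uncountable. The $g_n$ generate a countable group, so $H$ is an orthogonal sum of $\kappa$ nonzero separable subspaces invariant under this group. Grouping them, write $H=\bigoplus_{w\in\Lambda}H_w$, where each $H_w$ is invariant and has dimension $\kappa$. Choose unitaries $d_i$ with $d_iH_w=H_{s_iw}$ for all $w$. Then $g_nd_iH_w=H_{s_iw}$ for all $n$, so Proposition \ref{key} holds with $I=\N$.

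\subsection{Three lemmas}
In the separable case the $g_n$ may act irreducibly. We shall build the $d_i$ by finite-rank approximation and detect regularity from matrix coefficients.

\begin{lemma}\label{l2}
Let $\pi$ be a unitary representation of $F$ on a separable space $H\neq0$. Suppose that $\sum_{w\in F}|\ip{\pi(w)x}{x}|^2<\infty$ for every $x$ in some orthonormal basis. Then $(\pi(s_i))_{i\ge1}$ is regular in $B(H)$.
\end{lemma}

\begin{proof}
By (F1), each basis vector generates a subrepresentation that embeds in $\lambda_F$. The projection onto any nonzero closed invariant subspace is nonzero on one of these subrepresentations. By polar decomposition, that subspace contains a nonzero subrepresentation that embeds in $\lambda_F$. A maximality argument now shows that $\pi$ embeds in a multiple of $\lambda_F$. Hence $H$ is a nonzero normal module over the $\mathrm{II}_1$ factor $L(F)$.

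By (F2), $H^{\oplus m}$ contains $\ell^2(F)$ for some finite $m$. Since $[F:\Lambda]=\infty$, the module $\ell^2(F)$ has infinite dimension over the $\mathrm{II}_1$ factor $L(\Lambda)$. Therefore so does $H$. By (F2) again, $\pi|_\Lambda$ is equivalent to $\lambda_\Lambda\otimes1$ on $\ell^2(\Lambda)\otimes\ell^2$. The projection onto $\delta_1\otimes\ell^2$ witnesses regularity.
\end{proof}

A \emph{system} on a Hilbert space $K$ is a sequence $q=(q_i)_{i\ge0}$ of finite-rank operators, all but finitely many of which are zero. Put $q(s_i)=q_i$ and $q(s_i^{-1})=q_i^*$. For a reduced word $w=a_1\cdots a_l$, put $q(w)=q(a_1)\cdots q(a_l)$, with $q(1)=1$. Call $q$ \emph{summable} if
\[
\sum_{w\ne1}\|q(w)\|_2^2<\infty,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. In that case
\[
E(q,x):=\sum_{w\in F}|\ip{q(w)x}{x}|^2
\]
is finite for every $x\in K$. We write $\eta\xi^*$ for the operator $\zeta\mapsto\ip\zeta\xi\eta$.

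\begin{lemma}\label{fresh}
Let $q$ be summable, and let $L\subseteq K$ be a finite-dimensional subspace containing the ranges of all $q_j$ and $q_j^*$. Suppose that one of the vectors $\xi,\eta$ lies in $L$ and the other in $L^\perp$. Obtain $q'$ from $q$ by replacing one operator $q_i$ by $q_i+\eta\xi^*$. Then $q'$ is summable, and $E(q',x)=E(q,x)$ for all $x\in L$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $L$. If $\xi\in L$ and $\eta\perp L$, put $a=s_i$ and $t=\eta\xi^*$. Otherwise put $a=s_i^{-1}$ and $t=\xi\eta^*$. In both cases
\[
t=(1-P)tP,\qquad q'(a)=q(a)+t,\qquad q'(a^{-1})=q(a^{-1})+t^*,
\]
and the other letters are unchanged. So $Pq'(s)P=q(s)$ for every letter $s$. Moreover, $q'(s)=Pq'(s)$ unless $s=a$, and $q'(s)=q'(s)P$ unless $s=a^{-1}$.

Consecutive letters $s,s'$ of a reduced word are never $a^{-1},a$. Hence $q'(s)q'(s')=q'(s)Pq'(s')$. It follows that $Pq'(w)P=q(w)$ for all $w\ne1$, which gives the assertion about $E$. It also follows that $q'(svs')=q'(s)q(v)q'(s')$ whenever $svs'$ is reduced and $v\neq1$. Only finitely many letters have $q'(s)\ne0$, so $q'$ is summable.
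\end{proof}

\begin{lemma}\label{cont}
Let $J=\bigsqcup_{i\ge0}J_i$ be a finite set, let $x\in K$, and consider systems
\[
q_i=\sum_{j\in J_i}\eta_j\xi_j^*,\qquad q_i^{(n)}=\sum_{j\in J_i}\eta_j^{(n)}\xi_j^*.
\]
Suppose that $q$ is summable, and that the Gram matrix of $(x,(\xi_j),(\eta_j^{(n)}))$ converges to that of $(x,(\xi_j),(\eta_j))$. Then $q^{(n)}$ is summable for all large $n$, and $E(q^{(n)},x)\to E(q,x)$.
\end{lemma}

\begin{proof}
For $w\ne1$, both $\|q(w)\|_2^2$ and $\ip{q(w)x}{x}$ are fixed polynomials in the entries of the Gram matrix. For $l\ge1$ put $a_l(q)=\sum_{|w|=l}\|q(w)\|_2^2$. Only words in the finitely many $s_i^{\pm1}$ with $J_i\ne\emptyset$ contribute, so $a_l(q^{(n)})\to a_l(q)$. Cutting a reduced word in two shows that $a_{l+m}\le a_la_m$ for every system.

Choose $m$ with $a_m(q)<1/2$. There is a constant $C$ such that, for all large $n$, we have $a_m(q^{(n)})\le1/2$ and $a_r(q^{(n)})\le C$ for $1\le r\le m$. For these $n$,
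\[
a_{km+r}(q^{(n)})\le C2^{-k}\qquad(k\ge0,\ 1\le r\le m).
\]
This proves summability. Words of length $l$ contribute at most $\|x\|^4a_l(q^{(n)})$ to $E(q^{(n)},x)$, so dominated convergence in $l$ gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{key} for separable $H$}
Choose an infinite set $N\subseteq\N$ along which $g_n$ converges in the weak operator topology to a contraction $T$. Let
\[
K=H\oplus\bigoplus_{i\ge0}H^{(i)},
\]
where each $H^{(i)}$ is a copy of $H$. Define isometries $V_i\colon H\to H\oplus H^{(i)}\subseteq K$ by $V_iy=Ty\oplus(1-T^*T)^{1/2}y$. For $y,z\in H$ and $i\ne k$, as $n\to\infty$ in $N$,
\begin{equation}\label{gram}
\begin{aligned}
\ip{g_ny}{z}&\longrightarrow\ip{Ty}{z}=\ip{V_ky}{z},\\
\ip{g_ny}{V_iz}=\ip{g_ny}{Tz}&\longrightarrow\ip{Ty}{Tz}=\ip{V_ky}{V_iz},\\
\ip{g_ny}{g_nz}&=\ip{V_ky}{V_kz}.
\end{aligned}
\end{equation}
The isometry $V_i$ will stand in for $g_{n_i}$ until $n_i$ has been chosen.

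For a finite set $\sigma=\{n_0<\dots<n_{k-1}\}\subseteq N$, possibly empty, define isometries $h_i^\sigma\colon H\to K$ by
\[
h_i^\sigma=g_{n_i}\quad(i<k),\qquad h_i^\sigma=V_i\quad(i\ge k).
\]
If $p$ is a system on $H$, let $p^\sigma$ be the system on $K$ given by $p_i^\sigma=h_i^\sigma p_i$ on $H$ and $p_i^\sigma=0$ on $K\ominus H$.

A \emph{condition} is a pair $(p,A)$, where $p$ is a system of partial isometries on $H$, the set $A\subseteq N$ is finite, and $p^\sigma$ is summable for every $\sigma\subseteq A$. The pair $(0,\emptyset)$ is a condition.

\medskip\noindent\textbf{Claim 1.}
\emph{Let $(p,A)$ be a condition, let $X\subseteq H$ be finite, and let $i\ge0$ and $y\in H$. We can extend $p_i$ to obtain a condition $(p',A)$ such that $y$ lies in both the initial and the final space of $p_i'$, and
\[
E((p')^\sigma,x)=E(p^\sigma,x)\qquad(\sigma\subseteq A,\ x\in X).
\]}

Let $L_0\subseteq K$ be the span of $X$ and the ranges of all $p_j^\sigma$ and $(p_j^\sigma)^*$, for $j\ge0$ and $\sigma\subseteq A$. This space is finite-dimensional.

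If $y$ is not in the initial space of $p_i$, let $\xi$ be its normalised component orthogonal to that space. Put $L=L_0+\mathbb C\xi$. Choose a unit vector $\eta\in H$ with $h_i^\sigma\eta\perp L$ for all $\sigma\subseteq A$; these are finitely many linear constraints. The isometry $h_i^\sigma$ maps the range of $p_i$ into $L$, so $\eta$ is orthogonal to that range. Thus $p_i+\eta\xi^*$ is a partial isometry whose initial space contains $y$. This extension adds $(h_i^\sigma\eta)\xi^*$ to $p_i^\sigma$, so Lemma \ref{fresh} applies for every $\sigma\subseteq A$.

Call the new system $p$ again, and recompute $L_0$. If $y$ is not in the final space of $p_i$, let $\eta$ be its normalised component orthogonal to that space. Let $L$ be spanned by $L_0$ and the vectors $h_i^\sigma\eta$, $\sigma\subseteq A$. Choose a unit vector $\xi\in H$ orthogonal to $L$. The initial space of $p_i$ is the range of $(p_i^\sigma)^*$, so it is orthogonal to $\xi$. Replace $p_i$ by $p_i+\eta\xi^*$ and apply Lemma \ref{fresh} again. This proves Claim 1.

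\medskip\noindent\textbf{Claim 2.}
\emph{Let $(p,A)$ be a condition, let $X\subseteq H$ be finite, and let $\varepsilon>0$. For all large $n\in N$, the pair $(p,A\cup\{n\})$ is a condition and
\[
E(p^{\sigma\cup\{n\}},x)\le E(p^\sigma,x)+\varepsilon\qquad(\sigma\subseteq A,\ x\in X).
\]}

Write $p_i=\sum_{j\in J_i}\eta_j\xi_j^*$, so that $p_i^\sigma=\sum_{j\in J_i}(h_i^\sigma\eta_j)\xi_j^*$. Fix $\sigma\subseteq A$ and put $k=|\sigma|$. If $n$ exceeds all elements of $A$, passing from $\sigma$ to $\sigma\cup\{n\}$ only replaces the vectors $V_k\eta_j$ by $g_n\eta_j$, for $j\in J_k$. Every other vector involved is fixed, and either lies in $H$ or has the form $V_iz$ with $i>k$. By \eqref{gram}, Lemma \ref{cont} applies. There are only finitely many $\sigma$ and $x$, so Claim 2 follows.

\medskip\noindent\textbf{The construction.}
Fix an orthonormal basis $e_1,e_2,\dots$ of $H$. We define conditions $(p^{(t)},A_t)$, starting with $(0,\emptyset)$ at $t=0$. At stage $t\ge1$, let $X=\{e_1,\dots,e_t\}$. First apply Claim 1 finitely many times, so that $X$ lies in the initial and final spaces of $p_i^{(t)}$ for all $i\le t$. Then apply Claim 2 with $\varepsilon=2^{-t}$ to obtain $A_t$, adding to $A_{t-1}$ one integer larger than all its elements.

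For each $i$, the partial isometries $p_i^{(t)}$ extend one another. Their initial spaces have dense union, and so do their final spaces. Hence there is a unitary $d_i$ with $p_i^{(t)}\to d_i$ and $(p_i^{(t)})^*\to d_i^*$ strongly. Let $n_0$ be the least element of $\bigcup_tA_t$, and put $I=\bigcup_tA_t\setminus\{n_0\}$.

\medskip\noindent\textbf{Verification.}
Let $n_1<n_2<\cdots$ be any sequence in $I$. Define a representation $\pi$ of $F$ by $\pi(s_i)=g_{n_i}d_i$ for $i\ge0$. Put
\[
\sigma_t=\{n_0,n_1,\dots\}\cap A_t,\qquad q^{(t)}=(p^{(t)})^{\sigma_t}.
\]
Each $\sigma_t$ is an initial segment of $\{n_0,n_1,\dots\}$. It is either $\sigma_{t-1}$ or $\sigma_{t-1}$ together with the integer added at stage $t$. So, for $x=e_m$ and $t>m$, the two claims give
\[
E(q^{(t)},x)\le E(q^{(t-1)},x)+2^{-t}.
\]
Since $q^{(m)}$ is summable, $\sup_{t\ge m}E(q^{(t)},x)<\infty$.

For fixed $i$ and large $t$, we have $q_i^{(t)}=g_{n_i}p_i^{(t)}\oplus0$. Therefore $\ip{q^{(t)}(w)x}{x}\to\ip{\pi(w)x}{x}$ for every $w\in F$. By Fatou's lemma,
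\[
\sum_{w\in F}|\ip{\pi(w)x}{x}|^2\le\liminf_tE(q^{(t)},x)<\infty.
\]
Lemma \ref{l2} shows that $(g_{n_i}d_i)_{i\ge1}$ is regular. This completes the proofs of Proposition \ref{key} and Theorem \ref{A}. \qed

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{B}]
Let $z$ be central of infinite order, put $Q=G/\langle z\rangle$, and choose a set-theoretic section $\rho\colon Q\to G$.

For the first assertion, put $Y_n=\{\rho(x)z^k:x\in Q,\ |k|\le n\}$ and $W_n=Y_n\cap Y_n^{-1}$. The $W_n$ form a chain. Suppose that $g,h\in W_n$ and $gh=z^m$. Then $g=\rho(x)z^k$ and $h^{-1}=\rho(x)z^l$ with the same $x$ and with $|k|,|l|\le n$. So $|m|=|k-l|\le2n$, and $W_n^2\ne G$.

Now suppose that $|G|\le\aleph_1$. Write $Q$ as an increasing union of countable subgroups $Q_\alpha$, $\alpha<\omega_1$. The \emph{level} of $x\in Q$ is the least $\alpha$ with $x\in Q_\alpha$. Choose $\nu\colon Q\to\N$ injective on each level.

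A \emph{triangle} is a triple $\Delta=(x_1,x_2,x_3)\in Q^3$ with $x_1x_2x_3=1$. Define $c(\Delta)\in\mathbb Z$ by
\[
\rho(x_1)\rho(x_2)\rho(x_3)=z^{c(\Delta)}.
\]
Say that $x$ \emph{owns} $\Delta$ if there are positions $i\ne j$ such that $x_i=x$, the entry $x_j$ has the same level as $x$, and $\nu(x_j)\le\nu(x)$.

A subgroup containing two entries of a triangle contains the third. So the largest level in a triangle occurs in at least two positions, and every triangle is owned by one of its entries. On the other hand, each $x$ owns only finitely many triangles: there are finitely many choices for $i$, $j$ and $x_j$, and two entries determine the third.

Let $f(x)$ be the maximum of $|c(\Delta)|$ over the triangles owned by $x$, and put
\[
W_n=\{\rho(x)z^k:f(x)\le n,\ |k|\le n\}.
\]
These sets form a chain. If $z^m$ is a product of three elements of $W_n$, their images in $Q$ form a triangle $\Delta$ with $|c(\Delta)|\le n$. Hence $|m|\le4n$, and $W_n^3\ne G$.
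\end{proof}

\section{Properly infinite algebras}

In the next three lemmas, $M$ is a properly infinite von Neumann algebra acting on a separable Hilbert space $H$.

\begin{lemma}\label{kill}
For every $y\in M$ there are isometries $v_k,t_k\in M$ such that $v_k^*yt_k=0$ for all $k$ and $v_k\to1$ strongly.
\end{lemma}

\begin{proof}
We first find isometries $t,r\in M$ and a positive $a\in M$ with $yt=ra$. By polar decomposition and the comparison theorem, $M$ splits into two central summands, on which $y=w|y|$ with $w$ an isometry and a coisometry respectively. On the first summand take $t=1$, $r=w$, $a=|y|$. On the second take $t=w^*$, $r=1$, $a=w|y|w^*$.

Since $M\cong M_2(M)$, (F3) gives a projection $e$ commuting with $a$ such that $e\sim1-e\sim1$. Repeat this in the corner $(1-e)M(1-e)$, and continue. We obtain mutually orthogonal projections $e_k\sim1$, $k\ge1$, that commute with $a$. The projections $f_k=re_kr^*$ are also mutually orthogonal and equivalent to $1$.

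Choose isometries $c_k\in M$ with $c_kc_k^*=e_k$, and put $t_k=tc_k$. Then $yt_k=re_kac_k$ has range in $f_kH$. Choose $m_k\in M$ with $m_k^*m_k=f_k+f_{k+1}$ and $m_km_k^*=f_{k+1}$. Then
\[
v_k=1-f_k-f_{k+1}+m_k
\]
is an isometry with range projection $1-f_k$, so $v_k^*yt_k=0$. Finally, $v_k-1=(v_k-1)(f_k+f_{k+1})\to0$ strongly.
\end{proof}

\begin{lemma}\label{orth}
For all positive integers $i<j$, let $X_{ij}\subseteq M$ be finite. There are projections $P_i\sim1$ in $M$ such that $P_ixP_j=0$ whenever $i<j$ and $x\in X_{ij}$.
\end{lemma}

\begin{proof}
Fix a dense sequence $(\xi_l)$ in $H$, and enumerate the triples $(i,j,x)$ with $i<j$ and $x\in X_{ij}$. Start with the isometries $r_i=1$. At step $m$, let $(i,j,x)$ be the $m$th triple and apply Lemma \ref{kill} to $y=r_i^*xr_j$. Choose $k$ with $\|(v_k-1)\xi_l\|\le2^{-m}$ for $l\le m$. Replace $r_i$ by $r_iv_k$ and $r_j$ by $r_jt_k$. Now $r_i^*xr_j=0$.

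Each integer is the second entry of only finitely many triples. So the successive values of each $r_i$ converge strongly to an isometry in $M$. Their ranges decrease, so the range of the limit lies in all of them. Let $P_i$ be the range projection of the limit.
\end{proof}

Let $S=\{s_n^{\pm1}:n\in\N\}$ be the set of letters of $F_\N$. A \emph{table} is a family $P=(P_s)_{s\in S}$ of mutually orthogonal projections in $M$ such that each $P_s$, and also $P_0:=1-\sum_sP_s$, is equivalent to $1$. Let $\mathcal X(P)$ be the set of $u\in\U(M)^\N$ such that
\begin{equation}\label{pp}
u_s(1-P_{s^{-1}})u_s^*=P_s\qquad(s\in S).
\end{equation}
The equations for $s$ and $s^{-1}$ are equivalent. All the $P_s$ and their complements are equivalent to $1$, so $\mathcal X(P)$ is nonempty. It is closed in $\U(M)^\N$ for the product of the strong topologies, and is therefore a Polish space.

\begin{lemma}\label{generic}
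The regular sequences are comeagre in $\mathcal X(P)$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal X(P)$. By \eqref{pp} and induction on length, $u_wP_0u_w^*\le P_s$ whenever the reduced word $w$ begins with $s$. In particular $u_wP_0u_w^*\perp P_0$ for $w\neq1$, so the projections $u_wP_0u_w^*$ are mutually orthogonal. The projection
\[
Z(u)=1-\sum_wu_wP_0u_w^*
\]
commutes with all $u_s$ and $P_s$, and is orthogonal to $P_0$. If $Z(u)=0$, then $u$ is regular. Each function $u\mapsto\ip{Z(u)\xi}{\xi}$ is an infimum of continuous functions. As $H$ is separable, $\{u:Z(u)=0\}$ is a $G_\delta$ set. It remains to show that it is dense.

Fix $u\in\mathcal X(P)$ and $0<\varepsilon<\pi/2$, and write $Z=Z(u)$. Since $P_0\sim1$, there is $r\in M$ with $r^*r=Z$ and $rr^*\le P_0$. Put
\[
r_s=r(1-P_{s^{-1}}),\qquad\theta_s=\exp\bigl(\varepsilon(r_s-r_s^*)\bigr).
\]
The partial isometry $r_s$ has initial projection $Z(1-P_{s^{-1}})$ and final projection below $P_0$, and these two projections are orthogonal. So $\theta_s$ is a unitary with $\|\theta_s-1\|\le\varepsilon$. It is the identity on $P_{s^{-1}}H$ and on $(1-Z-P_0)H$, and
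\begin{equation}\label{rot}
\theta_s\zeta=(\cos\varepsilon)\zeta+(\sin\varepsilon)r\zeta\qquad\text{for }\zeta\in Z(1-P_{s^{-1}})H.
\end{equation}

Let $T_s=u_s^*P_s$. This is a partial isometry from $P_s$ onto $1-P_{s^{-1}}$, and $u_s=T_s^*+T_{s^{-1}}$. The operator $T'_s=\theta_sT_s$ has the same initial and final projections as $T_s$. Hence
\[
u'_s=(T'_s)^*+T'_{s^{-1}}
\]
defines an element $u'\in\mathcal X(P)$, with $\|u'_s-u_s\|\le2\varepsilon$ and $(u'_s)^*P_s=T'_s$.

We show that $Z'=Z(u')$ is zero. Since $Z'P_0=0$ and $Z'$ commutes with all $P_s$ and $u'_s$,
\begin{equation}\label{rec}
\|Z'\xi\|^2=\sum_s\|Z'P_s\xi\|^2=\sum_s\|Z'\theta_sT_s\xi\|^2\qquad(\xi\in H).
\end{equation}
If $\xi\in ZH$, then $T_s\xi\in Z(1-P_{s^{-1}})H$. As $Z'r=0$, equations \eqref{rot} and \eqref{rec} give
\[
\|Z'\xi\|^2=\cos^2\varepsilon\sum_s\|Z'T_s\xi\|^2\le\cos^2\varepsilon\,\|Z'Z\|^2\|\xi\|^2.
\]
Thus $\|Z'Z\|\le\cos\varepsilon\,\|Z'Z\|$, and so $Z'Z=0$.

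Now $Z'\le1-Z-P_0$, which gives $Z'\theta_s=Z'$. Let $\zeta\in P_0H$, and let $w=sv$ be reduced with $s\in S$. For $\xi=u_w\zeta\in P_sH$, equation \eqref{rec} reads $\|Z'u_w\zeta\|=\|Z'u_v\zeta\|$. By induction on length, $Z'u_wP_0=0$ for all $w$. So $Z'(1-Z)=0$ as well, and $Z'=0$.
\end{proof}

\begin{prop}\label{factor}
Let $M$ be any properly infinite von Neumann algebra and let $(g_n)$ be a sequence in $\U(M)$. There is a regular sequence $(u_n)$ such that $(g_nu_n)$ is also regular.
\end{prop}

\begin{proof}
Let $M_0\subseteq M$ be the von Neumann algebra generated by the $g_n$ and two isometries with orthogonal ranges. It is properly infinite and countably generated, so the GNS space of each of its normal states is separable. A maximal family of normal states with orthogonal central supports exhibits $M_0$ as a direct product of properly infinite algebras acting on separable spaces. Regular sequences in these algebras combine to a regular sequence in $M_0$, which is also regular in $M$. So we may assume that $M$ acts on a separable space.

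Add an index $\diamond$ to $S$. Put $h_{s_n}=g_n$, and put $h_s=1$ for all other $s\in S\cup\{\diamond\}$. Enumerate $S\cup\{\diamond\}$ and apply Lemma \ref{orth} with $X_{st}=\{1,h_s^*h_t\}$. We obtain mutually orthogonal projections $P_s\sim1$ such that the projections $P'_s=h_sP_sh_s^*$ are also mutually orthogonal. Both $P=(P_s)_{s\in S}$ and $P'=(P'_s)_{s\in S}$ are tables, because their members are orthogonal to $P_\diamond=P'_\diamond$.

The map $(u_n)\mapsto(g_nu_n)$ is a homeomorphism from $\mathcal X(P)$ onto $\mathcal X(P')$. By Lemma \ref{generic} and the Baire category theorem, it sends some regular sequence to a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $(b_n)$ be any regular sequence. Given $(g_n)$, take $(u_n)$ from Proposition \ref{factor}. By Lemma \ref{reg}(b), there are $x,y\in\U(M)$ with $g_nu_n=xb_nx^{-1}$ and $u_n=yb_ny^{-1}$ for all $n$. This is the required factorisation.

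Suppose that $(W_m)$ is a chain with $W_m^5\ne\U(M)$ for all $m$. Choose $m_n\ge n$ with $b_n,b_n^{-1}\in W_{m_n}$, and then choose $g_n\notin W_{m_n}^5$. The factorisation gives
\[
g_n=x\cdot b_n\cdot(x^{-1}y)\cdot b_n^{-1}\cdot y^{-1}.
\]
For large $n$ all five factors lie in $W_{m_n}$, a contradiction.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{D}]
In the free group on $s,t$, the elements $t$, $A=sts^{-1}$ and $B=s^2ts^{-2}$ freely generate a subgroup. Enumerate $\langle A,B\rangle$ as $v_0=1,v_1,v_2,\dots$ in order of length in $A,B$, and put $w_n=v_ntv_n^{-1}$. The $w_n$, $n\ge0$, freely generate a subgroup. We have $w_0=t$, and $|w_n|=O(\log(n+1))$ for $n\ge1$. Define
\[
R_n(\alpha,\beta)=w_n(\beta^{-1}\alpha\beta,\alpha)\;w_n(\beta\alpha\beta^{-1},\alpha)^{-1}\qquad(n\ge1).
\]

Let $(g_n)_{n\ge1}$ be a sequence in $\U(M)$, and put $g_0=1$. Fix a regular pair $(c_1,c_2)$. By Lemma \ref{reg}(c), the sequence $b_n=w_n(c_1,c_2)$, $n\ge0$, is regular, so the proof of Theorem \ref{C} applies to it. We obtain conjugates $(\gamma,\alpha)$ and $(\delta,\alpha')$ of the pair $(c_1,c_2)$ such that
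\[
g_n=w_n(\gamma,\alpha)\,w_n(\delta,\alpha')^{-1}\qquad(n\ge0).
\]
The equation for $n=0$ says that $\alpha'=\alpha$. The pairs $(\gamma,\alpha)$ and $(\alpha,\delta)$ are therefore both regular. By Lemma \ref{reg}(b), there is $\beta\in\U(M)$ with $\beta\gamma\beta^{-1}=\alpha$ and $\beta\alpha\beta^{-1}=\delta$. Hence $g_n=R_n(\alpha,\beta)$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Theorem \ref{C}, it suffices to show that $\U(M)$ is not $k$-Bergman for any $k$ when $M$ has a nonzero finite central summand $N$. Since $\U(N)$ is a quotient of $\U(M)$, we need only treat $\U(N)$.

If $N$ has a minimal projection, it has a matrix algebra as a summand. The determinant then maps $\U(N)$ onto the circle group, which as an abstract group maps onto $\mathbb Q$. A chain of finite sets shows that $\mathbb Q$ is not $k$-Bergman.

Otherwise $N$ is diffuse, and we use small balls, as Dowerk \cite{D} does for $\mathrm{II}_1$ factors. Fix a faithful normal tracial state on $N$. Its $L^2$-norm defines a separable bi-invariant metric on $\U(N)$. Let $W_n$ be the union of the balls of radius $1/(2k)$ about the first $n$ points of a dense sequence. Then $(W_n)$ is a chain, and each $W_n^k$ is covered by finitely many balls of radius $1/2$. But $N$ contains a Haar unitary, whose powers have mutual distance $\sqrt2$. So $W_n^k\ne\U(N)$ for all $n$.
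\end{proof}

\end{document}
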